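\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\e}{\bar{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\title{A Short Proof that Minkowski Endomorphisms\\ are Lipschitz Continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-1.5cm}

\begin{quote}
\footnotesize{\noindent {\bf Abstract.}
An elementary proof is given of Dorrek's theorem that every Minkowski
endomorphism is Lipschitz continuous, with a constant controlled by the
dimension and the image of the unit ball. The argument works with polynomials
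and comes down to integrating one differential inequality on an interval. It
does not use Kiderlen's representation theorem, Firey's classification of area
measures, duality of cones, or approximation of endomorphisms. It also gives an
explicit constant.}
\end{quote}

\vspace{0.4cm}

\section{Introduction}

For $n \geq 2$, we write $\K$ for the family of nonempty compact convex subsets
of $\R^n$, called convex bodies, and $d$ for the Hausdorff metric on $\K$. The
study of maps on $\K$ that respect both Minkowski addition and the Euclidean
structure goes back to two papers of Schneider from 1974
\cite{Schneider74a,Schneider74b}. We use the translation invariant version of his
notion, as in \cite{Dorrek}.

\begin{definition*}
A continuous map $\Phi : \K \to \K$ is called a Minkowski endomorphism if
\[ \Phi(K+L) = \Phi K + \Phi L, \qquad \Phi(\vartheta K + x) = \vartheta\, \Phi K \]
for all $K, L \in \K$, $\vartheta \in SO(n)$ and $x \in \R^n$.
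\end{definition*}

Schneider \cite{Schneider74b} determined all such maps in the plane. In general
dimension, Kiderlen \cite{Kiderlen} showed that they act on support functions by
convolution with a distribution of order at most two, and that uniform continuity
is equivalent to this distribution being a measure. Whether this is always the
case (see \cite{Kiderlen,Schuster} and \cite[Section~3.3]{SchneiderBook}) was
settled by Dorrek \cite[Theorem~1.2]{Dorrek}. We give a new proof of his theorem,
in the following explicit form. Here $B^n$ is the Euclidean unit ball and $w$ is
the mean width, so that $w(B^n)=2$.

\begin{theorem} \label{thm:main}
Let $n \geq 2$ and $C_n = (n-\frac32)(1+\sqrt{n})$. If $\Phi : \K \to \K$ is a
Minkowski endomorphism, then
\[ d(\Phi K, \Phi L) \leq C_n\, w(\Phi B^n)\, d(K,L), \qquad K, L \in \K. \]
\end{theorem}

We do not claim that $C_n$ is optimal. Since Kiderlen's representation is not
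used in the proof, we recover it as a consequence, directly with a measure in
place of the distribution (Corollary~\ref{cor:measure}).

To our knowledge, Dorrek's proof is the only one so far. Later work on Minkowski
valuations \cite{BO23,BO26a,BO26b} quotes the result, or its consequences, from
\cite{Dorrek}. That proof starts from the observation that a generating measure
is non-negative on the densities of first area measures. It then describes the
cone dual to these densities, using Firey's classification of area measures of
bodies of revolution \cite{Firey} and the bipolar theorem, and bounds the total
variation on the generators of this cone. Finally, it passes from smooth
endomorphisms to general ones by an approximation theorem of Schuster and
Wannerer \cite{SchuWann}.

We keep Dorrek's first observation, and his idea of applying it to bodies of
revolution, but replace the remaining steps by two simple facts. First, for a
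function with an axis of symmetry, the mean radius of curvature controls all
radii of curvature in the maximum norm (Lemma~\ref{lem:zonal}). This gives the
Lipschitz bound without any description of a dual cone. Second, it is enough to
consider polynomials. They lie in finite dimensional rotation invariant spaces,
on which every linear functional is continuous, so $\Phi$ need not be represented
or smoothed beforehand.

The individual tools are not new. Extending $\Phi$ linearly and restricting it to
finite dimensional invariant spaces is Schneider's method \cite{Schneider74a}.
The formulas for the radii of curvature of a body of revolution are standard (see
e.g.\ \cite{OMS}). The integrating factor in (\ref{eq:key}) below is the one
underlying Firey's theorem \cite{Firey}, and it is also used in
\cite[Lemma~1.3]{BO26b}. We prove what we need of these. From convex geometry we
quote only the textbook facts in Section~2.1.

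\section{Background Material}

This section fixes the notation and attaches a linear functional to each
Minkowski endomorphism. Our reference for convex bodies is \cite{SchneiderBook}.

\medskip

\noindent{\bf 2.1. Support Functions.}
The support function $h_K(u) = \max\{u \cdot x : x \in K\}$ of $K \in \K$ is
sublinear on $\R^n$. We usually regard it as a function on $\Sp^{n-1}$. With
$\|\cdot\|$ denoting the maximum norm on $\Sp^{n-1}$, we have
\[ h_{K+L} = h_K + h_L, \qquad h_{\vartheta^{-1}K} = h_K \circ \vartheta,
   \qquad d(K,L) = \|h_K - h_L\|. \]
For $h \in C^2(\Sp^{n-1})$ and orthogonal $u, v \in \Sp^{n-1}$, put
\[ R_h(u,v) = h(u) + \frac{d^2}{ds^2}\Big|_{s=0} h(u \cos s + v \sin s). \]
This is the second derivative of the $1$-homogeneous extension of $h$ at $u$ in
the direction $v$. Hence (see \cite[Sections~1.7 and~2.5]{SchneiderBook})
\begin{equation} \label{eq:convex}
h \text{ is a support function} \iff R_h(u,v) \geq 0
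\text{ for all orthogonal } u, v \in \Sp^{n-1}.
\end{equation}
We also use that the bodies whose support function is in $C^\infty(\Sp^{n-1})$
are dense in $\K$ (see \cite[Section~3.4]{SchneiderBook}).

\medskip

\noindent{\bf 2.2. Polynomials on the Sphere.}
Let $\Pol$ be the space of restrictions to $\Sp^{n-1}$ of real polynomials on
$\R^n$. By (\ref{eq:convex}), any $p \in \Pol$ becomes a support function when a
large constant is added. Moreover, \emph{the bodies with support function in
$\Pol$ are dense in $\K$}. Indeed, if $h$ is a smooth support function and
$\varepsilon > 0$, then $R_{h+\varepsilon} \geq \varepsilon$. By the Weierstrass
theorem, $h + \varepsilon$ is a $C^2$ limit of polynomials, and these are
eventually support functions by (\ref{eq:convex}).

Fix an orthonormal basis $e_1, \dots, e_{n-1}, \e$ of $\R^n$, and let $SO(n-1)$
be the group of rotations fixing $\e$. A function or measure on $\Sp^{n-1}$ is
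\emph{zonal} if it is invariant under this group. For $n=2$ this is no
restriction. For $n \geq 3$, a zonal $f \in \Pol$ has the form
$f(u) = \varphi(\e \cdot u)$ with a polynomial $\varphi$ in one variable: the two
values $f(t\e \pm \sqrt{1-t^2}\, e_1)$ agree, and in their average the odd powers
of the square root cancel.

Let $\sigma$ be the rotation invariant probability measure on $\Sp^{n-1}$. A
function $f$ is \emph{centered} if $\int f(u)\, u \, d\sigma(u) = 0$. For
$n \geq 3$, cylindrical coordinates show that a centered function
$\varphi(\e \cdot u)$ satisfies
\begin{equation} \label{eq:centered}
\int_{-1}^{1} \varphi(t)\, t\, (1-t^2)^{\frac{n-3}{2}} \, dt = 0 .
\end{equation}

\medskip

\noindent{\bf 2.3. The Functional of an Endomorphism.}
Let $\Phi$ be a Minkowski endomorphism. Additivity gives
$\Phi(\lambda K) = \lambda \Phi K$ for rational $\lambda \geq 0$, and continuity
extends this to all $\lambda \geq 0$. Therefore
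\[ \ell(h_K - h_L) = h_{\Phi K}(\e) - h_{\Phi L}(\e) \]
is a well defined linear functional on the space of differences of support
functions, which contains $\Pol$. It vanishes on linear functions, because
$\Phi\{x\} = \Phi\{0\} = \{0\}$. Since $\Phi B^n$ is rotation invariant,
$\ell(1) = \frac12 w(\Phi B^n)$. Equivariance gives
\begin{equation} \label{eq:equivariance}
\ell(h_K \circ \vartheta) = h_{\Phi K}(\vartheta \e),
\qquad K \in \K, \ \vartheta \in SO(n).
\end{equation}
In particular, $\ell(p \circ \vartheta) = \ell(p)$ for $p \in \Pol$ and
$\vartheta \in SO(n-1)$.

For a fixed $p \in \Pol$, the functions $p \circ \vartheta$ span a finite
dimensional subspace of $\Pol$. We may thus interchange $\ell$ with
differentiation and integration of $p \circ \vartheta$ with respect to
$\vartheta$.

\section{Minkowski Endomorphisms}

Throughout this section, $\Phi$ is a Minkowski endomorphism and $\ell$ is its
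functional. For $1 \leq i \leq n-1$, let $\vartheta_{i,s}$ be the rotation in the
plane spanned by $\e$ and $e_i$ with
$\vartheta_{i,s}\e = \e \cos s + e_i \sin s$. We define a linear operator
$\Box : \Pol \to \Pol$ by
\[ \Box p = p + \frac{1}{n-1} \sum_{i=1}^{n-1}
   \frac{d^2}{ds^2}\Big|_{s=0} \, p \circ \vartheta_{i,s} . \]
Note that $\Box 1 = 1$. On zonal support functions, $\Box$ gives the mean radius
of curvature, so the first lemma is a polynomial version of
\cite[Lemma~3.1]{Dorrek}.

\begin{lemma} \label{lem:positive}
If $h_K \in \Pol$ is a support function, then $\ell(\Box h_K) \geq 0$.
\end{lemma}

\begin{proof}
The function $k_i(s) = \ell(h_K \circ \vartheta_{i,s})$ is smooth, and it equals
$h_{\Phi K}(\e \cos s + e_i \sin s)$ by (\ref{eq:equivariance}). As $h_{\Phi K}$
is sublinear,
\[ k_i(s) + k_i(-s) \geq 2 k_i(0) \cos s, \qquad |s| < \tfrac{\pi}{2}. \]
Expanding to second order at $s=0$ yields $k_i(0) + k_i''(0) \geq 0$. The average
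of these $n-1$ numbers is $\ell(\Box h_K)$.
\end{proof}

The second lemma does not involve $\Phi$.

\begin{lemma} \label{lem:zonal}
Let $f \in \Pol$ be zonal and centered. Then there is an $h \in \Pol$ with
$\Box h = f$ such that both $(2n-3)\|f\| + h$ and $(2n-3)\|f\| - h$ are support
functions.
\end{lemma}

\begin{proof}
We may assume that $\|f\| = 1$. By (\ref{eq:convex}), it suffices to solve
$\Box h = f$ with $|R_h| \leq 2n-3$.

If $n = 2$, then $\Box h = R_h = h'' + h$, with derivatives taken in the polar
angle. Being centered, $f$ is a trigonometric polynomial without terms of degree
one. Dividing its terms of degree $k$ by $1-k^2$ gives the required $h$.

Let $n \geq 3$. Write $t = \e \cdot u$ and $f(u) = \varphi(t)$. We look for $h$ in
the form $h(u) = g(t)$ with a polynomial $g$, and put $r(t) = g(t) - t g'(t)$.
For every $b \in \R$,
\[ g(t) + \frac{d^2}{ds^2}\Big|_{s=0} \, g(t \cos s + b \sin s)
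   = r(t) + b^2 g''(t). \]
Taking $b = \e \cdot v$, and then $b = -e_i \cdot u$ and averaging over $i$, we
obtain
\begin{equation} \label{eq:radii}
R_h(u,v) = r(t) + (\e \cdot v)^2 g''(t), \qquad
\Box h(u) = r(t) + \frac{1-t^2}{n-1}\, g''(t) =: Dg(t).
\end{equation}
Let $\rho(t) = (1-t^2)^{\frac{n-1}{2}}$. Since $r' = -t g''$, the product rule
gives
\begin{equation} \label{eq:key}
(\rho\, r)' = \rho' \, Dg \qquad \text{on } [-1,1].
\end{equation}

The operator $D$ maps $t^k$ to $(1-k)\big(1+\frac{k}{n-1}\big)t^k$ plus terms of
lower degree, and this coefficient vanishes only for $k=1$. By induction on the
degree of $\varphi$, we can therefore choose $g$ and $c \in \R$ with
$\varphi = Dg + ct$. Multiply this equation by $\rho'$ and integrate over
$[-1,1]$. The left side gives zero by (\ref{eq:centered}), and so does the term
$Dg$, by (\ref{eq:key}) and $\rho(\pm 1) = 0$. As $\int_{-1}^1 t\rho'(t)\,dt < 0$,
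it follows that $c = 0$. Thus $Dg = \varphi$, that is, $\Box h = f$.

Now (\ref{eq:key}) shows that $|(\rho\, r)'| \leq |\rho'|$. The function $\rho$ is
monotone on $[-1,0]$ and on $[0,1]$, and vanishes at $\pm 1$. Integrating from
the nearer endpoint, we get $|\rho\, r| \leq \rho$, and so $|r| \leq 1$ on
$[-1,1]$. For orthogonal unit vectors $u$ and $v$ we have
$0 \leq (\e \cdot v)^2 \leq 1-t^2$. By (\ref{eq:radii}), $R_h(u,v)$ therefore lies
between
\[ r(t) \qquad \text{and} \qquad
   r(t) + (1-t^2)\, g''(t) = (n-1)\varphi(t) - (n-2)\, r(t). \]
Both numbers have absolute value at most $2n-3$.
\end{proof}

Combining the two lemmas proves the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p \in \Pol$. We remove its linear part and then average over $SO(n-1)$ with
respect to the Haar probability measure:
\[ p_0(u) = p(u) - n \int_{\Sp^{n-1}} (u \cdot v)\, p(v) \, d\sigma(v), \qquad
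   f = \int_{SO(n-1)} p_0 \circ \vartheta \, d\vartheta . \]
Since $\int (u \cdot v)\, v \, d\sigma(v) = u/n$, the polynomial $p_0$ is
centered, and $\|p_0\| \leq (1+\sqrt{n})\|p\|$ by the Cauchy--Schwarz inequality.
Hence $f \in \Pol$ is zonal and centered, with $\|f\| \leq (1+\sqrt{n})\|p\|$. By
Section~2.3, $\ell(f) = \ell(p_0) = \ell(p)$.

Applying Lemma~\ref{lem:positive} to the two support functions from
Lemma~\ref{lem:zonal}, we find that $(2n-3)\|f\|\,\ell(1) \pm \ell(f) \geq 0$.
Consequently,
\begin{equation} \label{eq:bound}
|\ell(p)| \leq C_n\, w(\Phi B^n)\, \|p\|, \qquad p \in \Pol.
\end{equation}
If $h_K, h_L \in \Pol$ and $\vartheta \in SO(n)$, then (\ref{eq:equivariance}) and
(\ref{eq:bound}) give
\[ |h_{\Phi K}(\vartheta \e) - h_{\Phi L}(\vartheta \e)|
   = |\ell((h_K - h_L) \circ \vartheta)| \leq C_n\, w(\Phi B^n)\, d(K,L). \]
Taking the maximum over $\vartheta$ proves the theorem for such $K$ and $L$. These
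bodies are dense in $\K$ and $\Phi$ is continuous, so it holds for all
$K, L \in \K$.
\end{proof}

We close with the representation of Kiderlen \cite{Kiderlen}, in the sharpened
form due to Dorrek \cite{Dorrek}.

\begin{corollary} \label{cor:measure}
For each Minkowski endomorphism $\Phi$ there is a unique signed Borel measure
$\mu$ on $\Sp^{n-1}$ such that
\[ h_{\Phi K}(\vartheta \e) = \int_{\Sp^{n-1}} h_K(\vartheta u) \, d\mu(u),
   \qquad K \in \K, \ \vartheta \in SO(n). \]
This measure is zonal, annihilates linear functions, and has total variation at
most $C_n\, w(\Phi B^n)$.
\end{corollary}

\begin{proof}
The space $\Pol$ is dense in $C(\Sp^{n-1})$. By (\ref{eq:bound}) and the Riesz
representation theorem, exactly one signed measure $\mu$ represents $\ell$ on
$\Pol$, and its total variation is at most $C_n\, w(\Phi B^n)$. It inherits the
other two properties from $\ell$. The formula holds for $h_K \in \Pol$ by
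(\ref{eq:equivariance}), and for all $K \in \K$ by continuity. Any measure
satisfying the formula represents $\ell$ on $\Pol$, and hence equals $\mu$.
\end{proof}

\end{document}
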